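\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\rr}{\vec{r}}
\newcommand{\rp}{\vec{r}\,'}
\newcommand{\n}{\vec{n}}
\newcommand{\np}{\vec{n}\,'}
\newcommand{\m}{\vec{m}}
\newcommand{\z}{\vec{z}}
\newcommand{\uu}{\vec{u}}
\newcommand{\vv}{\vec{v}}
\newcommand{\w}{\vec{w}}
\newcommand{\e}{\vec{e}}
\newcommand{\ps}{\vec{\psi}}
\newcommand{\ta}{\vec{\tau}}
\newcommand{\xx}{\vec{\xi}}
\newcommand{\D}{\Delta}
\newcommand{\st}{{\star}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Bianchi surfaces. B\"acklund transformation across a change of type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the B\"acklund transformation to Bianchi surfaces whose Gauss curvature changes sign. On an analytic Bianchi surface the sign can change only along straight lines, to an odd order not less than three, and every such order occurs. Either all real transforms with a given spectral parameter cross such a line or exactly two do, and they are analytic if and only if a certain residue vanishes.
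\end{abstract}

\section{Introduction}

Bianchi \cite{Bia90,Bia05} found that the transformation theory of pseudo-spherical surfaces in ${\mathbb E}^3$ survives when the Gauss curvature has the form $K=-[U(u)+V(v)]^{-2}$ in asymptotic coordinates. These surfaces returned in soliton theory as a basic example of a non-isospectral integrable system \cite{LeSy}. Their counterparts of positive curvature are governed by the unitary reduction of the Ernst system of general relativity \cite{Kor}. Both classes are described by one condition \cite{Taf,NS},
\begin{equation}\label{def}
d*d\,|K|^{-1/2}=0,
\end{equation}
where $*$ is the Hodge operator of the second fundamental form.

Cie\'sli\'nski \cite{Cie} freed the spectral problem of Bianchi surfaces from special coordinates. Nieszporski and Sym \cite{NS} did the same for the B\"acklund transformation and the permutability theorem, treating the hyperbolic and the elliptic case by the same formulae. Their paper is the closest to the present one. Coordinate-free Darboux transformations of chiral models have since been developed in \cite{MH}. For constant curvature, the description of transformations by flat connections can be found in \cite{Pac,Bur}, and singularities are studied in \cite{BrTa}.

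The theorem of \cite{NS} assumes that $K$ is finite and different from zero. It applies to a hyperbolic surface or to an elliptic one, but not to a surface that is both. The restriction is not a matter of technique. Where $K$ changes sign through zero, the function in \eqref{def} is infinite, the second fundamental form degenerates and, as we shall see, the classical transform escapes to infinity. To our knowledge, neither the existence of regular Bianchi surfaces of mixed type nor their transformations have been discussed. Our aim is to settle both questions for analytic surfaces in ${\mathbb E}^3$.

The outcome is as follows. Near any point where the curvature changes sign, the parabolic set is a straight line $y=0$. There $K$ vanishes to an odd order $\nu\ge3$, and the function $p$ conjugate to $|K|^{-1/2}$ has the form
\[
p=\frac{A(x,y)}{y^{\ell}}+\gamma\log|y|,\qquad 1\le \ell\le\nu-1 .
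\]
All such triples $(\nu,\ell,\gamma)$ occur. On either side of the line, the real transforms with a given non-real spectral parameter are parametrized by a two-sphere. Our main result, Theorem \ref{main}, says that
\begin{itemize}
\item if $2\ell>\nu$, all of them continue across the line;
\item if $2\ell<\nu$, exactly two of them do;
\item the continued transforms are analytic if and only if $\gamma=0$.
\end{itemize}

Sections 2--4 are preparatory. The idea of composing two complex conjugate transformations to get a real one is Bianchi's (see \cite{SW,Pac}), and the reflection formula we use for it is the superposition principle of \cite{NS}. We need it in a homogeneous form without poles, so we derive that form in full.

\section{Lelieuvre formulae and the conjugate function}

Let $\rr(x,y)$ be a regular surface with unit normal $\n$ and second fundamental form $h_{11}dx^2+2h_{12}dxdy+h_{22}dy^2$. Put $g=\n\cdot(\rr_x\times\rr_y)$. Where $K\neq0$ we write $\D=1/K$ and define a linear operator on 1-forms by
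\begin{equation}\label{star}
\st df=\frac{\D}{g}\big[(h_{11}f_y-h_{12}f_x)\,dx+(h_{12}f_y-h_{22}f_x)\,dy\big].
\end{equation}
It equals $\pm|\D|^{1/2}*$, it is traceless, and its determinant is $\D$. Hence for any scalar $q$ and any 1-forms $\alpha_1,\alpha_2$
\begin{equation}\label{alg}
\st^2=-\D,\qquad (q+\st)\alpha_1\wedge(q+\st)\alpha_2=(q^2+\D)\,\alpha_1\wedge\alpha_2 .
\end{equation}
The Weingarten equations give $\st d\rr=-\D\,\n\times d\n$. Applying $\st$ we obtain the Lelieuvre formulae
\begin{equation}\label{Lel}
d\rr=\n\times\st d\n .
\end{equation}

Condition \eqref{def} says that the form $-\st d\D/(2\D)$ is closed. Its potential $p$, the \emph{conjugate function}, satisfies
\begin{equation}\label{conj}
d\D=2\,\st dp .
\end{equation}
In coordinates
\begin{equation}\label{pxy}
2g\,p_x=h_{12}\D_x-h_{11}\D_y,\qquad 2g\,p_y=h_{22}\D_x-h_{12}\D_y,
\end{equation}
so that \eqref{def} reads
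\begin{equation}\label{B}
\Big(\frac{h_{22}\D_x-h_{12}\D_y}{g}\Big)_x+\Big(\frac{h_{11}\D_y-h_{12}\D_x}{g}\Big)_y=0 .
\end{equation}

We use two extensions of the classical notion. An \emph{analytic Bianchi surface} is a connected real analytic regular surface with $K\not\equiv0$ that obeys \eqref{B} wherever $K\neq0$. It may have parabolic points.

A \emph{Bianchi frontal} consists of a smooth map $\rr$, a unit field $\n$, a traceless operator $\st$ and a function $p$ that obey \eqref{Lel} and \eqref{conj} with $\D:=\det\st$. Here $\D$ may vanish and $\rr$ need not be regular. Formula \eqref{Lel} implies
\begin{equation}\label{curv}
\rr_x\times\rr_y=\D\;\n_x\times\n_y ,
\end{equation}
so the regular part of a frontal is a Bianchi surface with $K=1/\D$.

\section{Linear system}

Take a Bianchi frontal and a complex number $k$ with $\beta:=\Im k\neq0$. Put
\[
q=p+k,\qquad Q=q^2+\D .
\]
The function $Q$ vanishes only where $\D=\beta^2$ and $p=-\Re k$. We work in a simply connected domain free of such points, choose $R=\sqrt Q$, and introduce the 1-form with values in the complexified tangent plane
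\begin{equation}\label{psi}
\ps=\frac{(q+\st)\,d\n}{R}=\frac{q\,d\n-\n\times d\rr}{R}.
\end{equation}
Scalar and cross products are extended bilinearly, and $|\cdot|$ is the Hermitian norm. For a field $\xx=\xi_0\n+\ta$ with $\ta\cdot\n=0$ we consider the system
\begin{equation}\label{ls}
d\xi_0=\ta\cdot\ps,\qquad D\ta=-\xi_0\ps ,
\end{equation}
where $D$ is the tangential part of $d$. Equivalently,
\begin{equation}\label{ls2}
d\xx=\big[\n\times(d\n-\ps)\big]\times\xx .
\end{equation}

Since $D^2\ta=-(\ta\cdot d\n)\wedge d\n$, the compatibility conditions are
\begin{equation}\label{cc}
D\ps=0,\qquad \ps(\partial_x)\times\ps(\partial_y)=\n_x\times\n_y .
\end{equation}
The second follows from \eqref{alg}. For the first, note that $d(\n\times d\rr)$ is normal, so $D(R\ps)=dp\wedge d\n$. By \eqref{conj} we have $dQ=2(q+\st)dp$, and \eqref{alg} gives $dR\wedge\ps=dp\wedge d\n$ as well. Thus \eqref{ls} is compatible.

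By \eqref{ls2}, $\xx\cdot\xx$ is constant. We take a non-zero isotropic solution, $\xx\cdot\xx=0$, and define
\begin{equation}\label{zz}
\zeta=\frac{\xi_0}{R},\qquad \z=\ta+q\zeta\,\n,\qquad W=|\z|^2+\D|\zeta|^2 .
\end{equation}
A change of the sign of $R$ is compensated by a change of the sign of $\xi_0$ and does not affect these quantities.

Where $\zeta\ne0$ put $\w=\ta/\xi_0$ and $\m=\z/\zeta=q\n+R\w$. Then $\w\cdot\w=-1$ and
\begin{equation}\label{mm}
\m\cdot\n=q,\qquad \m\cdot\m=-\D .
\end{equation}
From $D\w=-\ps-(\w\cdot\ps)\w$ we get $d\m\equiv q\,d\n-R\ps=-\st d\n$ modulo $\n$ and $\w$. So $d\m+\st d\n=\sigma\m+\chi\n$ for some 1-forms $\sigma,\chi$. Scalar multiplication by $\n$ and by $\m$ gives
\[
dp-\m\cdot d\n=q\sigma+\chi,\qquad -\st(dp-\m\cdot d\n)=-\D\sigma+q\chi .
\]
Hence $(q+\st)(\chi+\st\sigma)=0$, and $\chi=-\st\sigma$ because $Q\ne0$. We arrive at
\begin{equation}\label{Mou}
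d\m-\sigma\m=-\st(d\n+\sigma\n).
\end{equation}
This is the extended Moutard transformation used in \cite{NS}, with $\sigma$ in place of $-d\theta/\theta$. The classical, here complex, transform of the surface is $\rr+\n\times\m$.

\section{Real B\"acklund transformation}

We define
\begin{equation}\label{BT}
\np=\n-\frac{4\beta}{W}\,\Im(\bar\zeta\z),\qquad
\rp=\rr-\frac{2i\beta}{W}\;\z\times\overline{\z}.
\end{equation}
These fields are real and depend only on the line spanned by $\xx$. Where $\zeta=0$ we have $W=|\ta|^2>0$. Where $\zeta\neq0$ write $\m=\uu+i\vv$. By \eqref{mm},
\[
\vv\cdot\n=\beta,\qquad \uu\cdot\vv=0,\qquad |\vv|^2-|\uu|^2=\D ,
\]
so $W=2|\zeta|^2|\vv|^2>0$. Thus \eqref{BT} has no poles. With $\lambda=2\beta/|\vv|^2$ it takes the form
\begin{equation}\label{refl}
\np=\n-\lambda\vv,\qquad \rp=\rr-\lambda\,\uu\times\vv=\rr+(\n-\np)\times\m .
\end{equation}
In particular $\np$ is a reflection of $\n$ and has unit length. We also read off
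\begin{equation}\label{dist}
|\rp-\rr|^2=4\beta^2\,\frac{|\z|^2-\D|\zeta|^2}{|\z|^2+\D|\zeta|^2}
\end{equation}
and the inversion formulae
\begin{equation}\label{inv}
\vv=\beta\,\frac{\n-\np}{1-\n\cdot\np},\qquad
\uu=\frac{(\rp-\rr)\times\vv}{2\beta},\qquad p=\uu\cdot\n-\Re k .
\end{equation}

It remains to check the Lelieuvre formulae. Put $\delta=\Im\sigma$. The imaginary part of \eqref{Mou} is $d\vv=\delta\m+\bar\sigma\vv-(\st\delta)\n$. It gives $d\lambda/\lambda=-\sigma-\bar\sigma+\lambda\st\delta$, and therefore
\[
d(\lambda\vv)=\lambda\big[\delta\m-\sigma\vv-(\st\delta)\np\big].
\]
With $\sigma'=\sigma-\lambda\st\delta$ this means
\begin{equation}\label{key}
d\np+\sigma'\np=d\n+\sigma\n-\lambda\delta\,\m .
\end{equation}
Consequently \eqref{Mou} holds also with $(\np,\sigma')$ in place of $(\n,\sigma)$. Cross multiplication of \eqref{Mou} by $\n$ yields
\[
\n\times\st d\n+d(\n\times\m)=(d\n+\sigma\n)\times\m ,
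\]
and the same is true with primes. By \eqref{key} the two right-hand sides coincide, so $d\rp=\np\times\st d\np$.

At a given point the isotropic vectors with $\xi_0\ne0$ are dense among all isotropic vectors. Hence the last identity, $|\np|=1$ and \eqref{dist} hold also where $\zeta=0$, by continuity with respect to the initial value. We have proved

\begin{prop}\label{front}
Let $(\rr,\n,\st,p)$ be a Bianchi frontal on a simply connected domain in which $Q\neq0$. For every non-zero isotropic solution of \eqref{ls}, formulae \eqref{BT} define on the whole domain a real Bianchi frontal $(\rp,\np,\st,p)$.
\end{prop}

We call it a \emph{transform with parameter} $k$. No division by $\D$ was made, so a change of sign of $K$ through infinity is no obstacle. This is the analogue of the familiar regularity of soliton solutions of the Ernst equation on the symmetry axis.

For an example take $p=x$, $\D=y$, $\st dx=\frac12dy$ and $\st dy=-2y\,dx$ on the half-plane $y<\beta^2$. Start from $\rr=0$, $\n=(0,0,1)$, with the constant solution $\w=(i\sqrt2,1,0)$. Then $\vv=(\sqrt2\Re R,\Im R,\beta)$, where $R^2=(x+k)^2+y$. The map $(x,y)\mapsto R$ is a local diffeomorphism and $\vv\mapsto\np$ is an inverse stereographic projection. So $\np$ is an immersion, and by \eqref{curv} the surface $\rp$ is regular for $y\ne0$, with $K'=1/y$.

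\section{Parabolic lines}

On a regular surface the curvature can change sign only through zero. Then $\D$ is infinite and Proposition \ref{front} does not apply. Let $P$ be a point of an analytic Bianchi surface such that $K$ takes both signs in every neighbourhood of $P$. Near $P$ the zero set of $K$ consists of finitely many analytic arcs issuing from $P$. One of them, say $\Gamma$, separates opposite signs, so $K$ vanishes along it to an odd order $\nu$.

We first work near a generic point of $\Gamma$, in coordinates in which $\Gamma=\{y=0\}$ and $y^{\nu}\D$ is analytic and non-zero. Let $o_{ij}$ be the order of $h_{ij}$ in $y$. The term $(h_{11}\D_y/g)_y$ of \eqref{B} has order exactly $o_{11}-\nu-2$, unless $o_{11}=\nu+1$. The other terms have orders at least $o_{12}-\nu-1$ or $o_{22}-\nu$. Therefore \eqref{B} excludes the situation
\begin{equation}\label{excl}
o_{11}\le\min(o_{12},\;o_{22}+1,\;\nu).
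\end{equation}
In particular $h_{11}=0$ on $\Gamma$. As $K=0$ there, also $h_{12}=0$, and so $\n_x=0$ on $\Gamma$. The surface thus touches a fixed plane along $\Gamma$, and it is the graph of a function $F$ over that plane.

Let $\kappa(x)$ be the curvature of the plane curve $\Gamma$, and use coordinates in which the metric of the plane is $(1-\kappa y)^2dx^2+dy^2$. Then $F=y^\mu\phi$ with $\mu\ge2$ and $\phi(x,0)\not\equiv0$. Up to a common non-zero factor, the $h_{ij}$ are the components of the covariant Hessian of $F$:
\[
h_{11}\sim-\kappa F_y+O(y^\mu),\qquad h_{12}=O(y^{\mu-1}),\qquad h_{22}\sim F_{yy}.
\]
If $\kappa\not\equiv0$, then $o_{11}=\mu-1$, $o_{12}\ge\mu-1$, $o_{22}=\mu-2$ and $\nu=2\mu-3$, which is the excluded situation \eqref{excl}. Hence $\Gamma$ is straight.

We return to $P$. By analyticity along the arc and by continuity, $P$ lies on the same straight line and has the same tangent plane. Take Cartesian coordinates in this plane, with origin $P$ and with the line as $x$-axis. In a full neighbourhood of $P$ we then have
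\[
F=y^\mu\phi(x,y),\qquad K=y^\nu B(x,y),
\]
with analytic $\phi$ and $B$, whose restrictions $\phi_0$ and $B_0$ to $y=0$ do not vanish identically. Now
\[
F_{xx}F_{yy}-F_{xy}^2=\mu\big[(\mu-1)\phi_0\phi_0''-\mu(\phi_0')^2\big]y^{2\mu-2}+O(y^{2\mu-1}).
\]
Since $\nu$ is odd, the bracket vanishes and $\nu\ge2\mu-1\ge3$. A zero of $\phi_0$ of order $j\geq1$ would give $(\mu-1)j(j-1)=\mu j^2$, which is impossible. So $\phi_0(0)\neq0$.

The coefficient of $y^{\mu-\nu-2}$ in \eqref{B} is an equation for $f=1/B_0$:
\[
\mu\big[(\mu-1)\phi_0f'+\nu\phi_0'f\big]'+(\nu+1-\mu)\big(\nu\phi_0''f+\mu\phi_0'f'\big)=0 .
\]
It is linear and regular at $x=0$. Thus $f$ is bounded near $0$, and $B_0(0)\ne0$.

By \eqref{pxy} the form $dp$ now has a Laurent expansion $\sum_i y^i(a_i\,dx+b_i\,dy)$, with coefficients analytic in $x$. Closedness means $b_{i-1}'=i\,a_i$. So $\gamma:=b_{-1}$ is constant, and subtracting the differential of $\gamma\log|y|+\sum_{i<0}b_{i-1}y^i/i$ leaves an analytic closed form. Hence on both sides of the line we may take
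\begin{equation}\label{p}
p=y^{-\ell}A(x,y)+\gamma\log|y| ,
\end{equation}
where $A$ is analytic and $\ell\ge0$ is the order of the pole.

By \eqref{pxy} the pole of $p_y$ has order at most $\nu$, so $\ell\le\nu-1$. The $dy$-component of \eqref{conj} is
\[
g\,\D_y/\D=2(h_{12}p_y-h_{22}p_x).
\]
The left side has a simple pole, whereas for $\ell=0$ the right side would be bounded. So $\ell\geq1$. If $2\ell>\nu$, then $\ell\ge\mu$, and the coefficient of $y^{\mu-\ell-2}$ on the right must vanish. For $A_0=A(x,0)\not\equiv0$ this gives $\ell\phi_0'A_0+(\mu-1)\phi_0A_0'=0$, whence $A_0(0)\neq0$. We summarize.

\begin{prop}\label{line}
Let the curvature of an analytic Bianchi surface take both signs in every neighbourhood of $P$. Near $P$ the parabolic set is a straight segment $\Gamma=\{y=0\}$ along which the tangent plane is constant, and $K=y^\nu B$ with $B(P)\ne0$ and odd $\nu\ge3$. The conjugate function has the form \eqref{p} with $1\le\ell\le\nu-1$. If $2\ell>\nu$, then $A(P)\ne0$.
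\end{prop}

\section{Bianchi surfaces of mixed type}

We now show that there are no further restrictions on $(\nu,\ell,\gamma)$. Fix an odd $\nu\geq3$, an integer $1\le\ell\le\nu-1$ and a real $\gamma$. For small $x$ and small $y>0$ put
\[
j=\nu-2,\qquad s=\sqrt y,\qquad Y=s^{-j},\qquad T=Y-ix=s^{-j}(1-ixs^j),
\]
and define real functions $p$ and $\rho$ by
\[
p+i\rho=i\,T^{\nu/j}+T^{2\ell/j}-\frac{2\gamma}{j}\log T .
\]
This function is holomorphic in $x+iY$. Therefore \eqref{conj} holds for $\st dx=\rho\,dY$, $\st dY=-\rho\,dx$ and $\D=\rho^2$.

As $j$ is odd, the real parts of the powers and of the logarithm of $1-ixs^j$ are even in $s$. Their imaginary parts are $xs^j$ times even functions. Since $\ell\le\nu-1$, it follows that $\rho=s^{-\nu}\rho_0(x,y)$ with $\rho_0$ analytic and $\rho_0(0,0)=1$. Since $\ell\ge1$, it follows that $p$ has the form \eqref{p} with $A(0,0)=1$.

Consider the Cauchy problem
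\begin{equation}\label{CK}
\begin{gathered}
\rr_x=\frac{2\rho_0}{j}\,\n\times\n_y,\qquad \n_x=\frac{2y^\nu}{j\rho_0}\,\n\times\rr_y,\\
\rr(0,y)=\n(0,y)=(0,\sin y,\cos y).
\end{gathered}
\end{equation}
By the Cauchy--Kovalevskaya theorem it has an analytic solution in a full neighbourhood of the origin. The equations give $(\n\cdot\n)_x=0$, $\n\cdot\rr_x=0$ and
\[
(\n\cdot\rr_y)_x=\n_x\cdot\rr_y-\n_y\cdot\rr_x=0 .
\]
So $\n$ is a unit normal of $\rr$. At the origin $\rr_x$ and $\rr_y$ are non-zero and orthogonal, so the surface is regular.

For $y>0$ we have $dY=-\frac j2s^{-\nu}dy$, and equations \eqref{CK} are then the Lelieuvre formulae \eqref{Lel}. Thus $K=y^\nu/\rho_0^2$ and \eqref{pxy} hold for $y>0$. After multiplication by a power of $y$ these are identities between analytic functions, so they hold for $y<0$ too. This proves

\begin{prop}\label{exist}
For every odd $\nu\ge3$, every integer $1\le\ell\le\nu-1$ and every real $\gamma$ there is an analytic Bianchi surface whose curvature changes sign along a line with invariants $(\nu,\ell,\gamma)$.
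\end{prop}

\section{B\"acklund transformation across a parabolic line}

We keep the setting of Proposition \ref{line} and fix $k$ with $\beta=\Im k\neq0$. Let $U$ be a small coordinate rectangle centred at $P$, and let $U^\pm=U\cap\{\pm y>0\}$. Since $\nu$ is odd, exactly one of the terms of $Q=q^2+\D$ dominates near $\Gamma$. So $|Q|\to\infty$, and we may assume $Q\neq0$ on $U^\pm$. By \eqref{mm} we have $(\n\times\m)\cdot(\n\times\m)=-Q$. The classical transform therefore never reaches $\Gamma$.

The form $\ps$ behaves better. If $2\ell>\nu$, then $\ell\ge2$, and $y^\ell q=A+y^\ell(\gamma\log|y|+k)$ is a non-vanishing ${\mathcal C}^1$ function on $U$. Hence
\begin{equation}\label{estA}
1/q,\quad \D/q^2,\quad \D/|q|^2\quad\text{are of class ${\mathcal C}^1$ and vanish on $\Gamma$.}
\end{equation}
We choose $R=q\sqrt{1+\D/q^2}$, with the root equal to $1$ on $\Gamma$. Then $\ps$ is continuous on $U$, and $\ps=d\n$ at the points of $\Gamma$.

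If $2\ell<\nu$, then
\begin{equation}\label{estB}
q/R=O(|y|^{1/2}),\qquad 1/R=O(|y|^{3/2}),\qquad \D/|Q|=O(1),
\end{equation}
and the differentials of these functions obey the same bounds divided by $|y|$. Again $\ps$ is continuous on $U$, but now $\ps=O(|y|^{1/2})$.

In both cases the coefficients of \eqref{ls2} are continuous on $U$, and we may assume them bounded. By Gronwall's inequality a non-zero solution on $U^\pm$ is bounded and bounded away from zero. It therefore extends to $\Gamma$ as a ${\mathcal C}^1$ field, and along $\Gamma$ it satisfies the ordinary differential equation induced by \eqref{ls2}. Evaluation at $P$ is thus an isomorphism of the space of solutions on $U^\pm$ onto ${\mathbb C}^3$. Two solutions, on $U^+$ and on $U^-$, with the same value at $P$ join into a ${\mathcal C}^1$ solution on $U$.

By a \emph{transform of $U$} we mean a continuous map $\rp:U\to{\mathbb E}^3$ whose restrictions to $U^+$ and $U^-$ are transforms with parameter $k$, the function $p$ being given by \eqref{p}.

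\begin{thm}[Transformations of Bianchi surfaces of mixed type]\label{main}
Let $P$ be any point at which the curvature of an analytic Bianchi surface changes sign, and let $k$ be any non-real number.
\begin{enumerate}
\item If $2\ell>\nu$, every transform of $U^+$ or $U^-$ extends to a unique transform of $U$. The map $\rp\mapsto\rp(P)$ is a bijection of the set of transforms of $U$ onto the sphere with centre $\rr(P)$ and radius $2|\beta|$.
\item If $2\ell<\nu$, there are exactly two transforms of $U$. They satisfy $\rp=\rr\pm2\beta\n+O(y^2)$.
\item For every transform of $U$, both $\rp$ and its unit normal $\np$ are of class ${\mathcal C}^1$ on $U$, and $\np=\n$ on $\Gamma$.
\item If $\gamma=0$, both are analytic. If $\gamma\neq0$, no pair $(\rp,\np)$ given by \eqref{BT} on one side of $\Gamma$ continues analytically through $P$.
\item Fix the unit vector $(\rp(P)-\rr(P))/2\beta$ and let $k$ vary. Except for at most one value of $\beta$, the transform is near $P$ a regular ${\mathcal C}^2$ surface with $K'=K$. For $\gamma=0$ it is then an analytic Bianchi surface with the same $(\nu,\ell,\gamma)$, so the transformation can be repeated.
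\end{enumerate}
\end{thm}

\begin{proof}
We write $\rp=\rr+2\beta\e$, where $\e=-i\,\z\times\overline{\z}/W$. Every isotropic line is spanned by a vector $\xx=\e_1+i\e_2$ with orthonormal real $\e_1,\e_2$, and
\begin{equation}\label{hopf}
-i\,\xx\times\overline{\xx}\,/\,|\xx|^2=-\e_1\times\e_2 .
\end{equation}
This is a bijection between isotropic lines and unit vectors. The two isotropic lines of the tangent plane correspond to $\pm\n$.

\medskip\noindent\emph{Ad 1.}
By \eqref{estA} the quantities $\zeta$, $\z$ and $W$ are ${\mathcal C}^1$ up to $\Gamma$, where $\zeta=0$, $\z=\xx$ and $W=|\xx|^2>0$. So the one-sided limit of $\e$ at $P$ is the vector \eqref{hopf} of $\xx(P)$. The two limits agree exactly when the solutions on $U^+$ and $U^-$ span the same line at $P$. After rescaling they then form one ${\mathcal C}^1$ solution, and $\zeta$, $\z$, $W$ are ${\mathcal C}^1$ on $U$.

\medskip\noindent\emph{Ad 2.}
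Let $\epsilon$ be the sign of $K$ on the side considered. As $y\to0$ we have $\z-\ta\to0$ and $\D/|Q|\to\epsilon$. By \eqref{dist} the one-sided limit of $|\e|^2$ at $P$ is
\[
\frac{|\ta(P)|^2-\epsilon|\xi_0(P)|^2}{|\ta(P)|^2+\epsilon|\xi_0(P)|^2}\in[0,+\infty].
\]
It is at most $1$ on the elliptic side and at least $1$ on the hyperbolic side, with equality only for $\xi_0(P)=0$. Continuity of $\rp$ therefore forces $\xx(P)$ to be tangent on both sides.

Conversely, let $\xi_0(P)=0$. Since $d\xi_0=\ta\cdot\ps=O(|y|^{1/2})$, the function $\xi_0$ vanishes on $\Gamma$ and is $O(|y|^{3/2})$. By \eqref{estB} the functions $\zeta$, $q\zeta$ and $\D|\zeta|^2$ are $O(y^2)$, and their differentials are $O(y)$. So $\zeta$, $\z$ and $W$ are ${\mathcal C}^1$ up to $\Gamma$, where $W=|\ta|^2>0$.

Moreover $\ta\cdot\ta=-\xi_0^2=O(|y|^3)$, so $\ta$ differs by $O(|y|^3)$ from an isotropic tangent vector. Hence $\e=\pm\n+O(y^2)$, the sign being determined by the line of $\xx(P)$. The two sides fit together exactly when they use the same line, and then $\zeta$, $\z$, $W$ are ${\mathcal C}^1$ on $U$.

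\medskip\noindent\emph{Ad 3.}
In both cases $\zeta$, $\z$ and $W$ are ${\mathcal C}^1$ on $U$, with $W>0$ and with $\zeta=0$ on $\Gamma$. The claim follows from \eqref{BT}. The relation $\np\cdot d\rp=0$ holds on $\Gamma$ by continuity.

\medskip\noindent\emph{Ad 4.}
Let $\gamma=0$. If $2\ell>\nu$, the functions \eqref{estA} and the form $\ps$ are analytic. Hence so are $\xx$, $\zeta$, $\z$ and $W$.

If $2\ell<\nu$, the function $\vartheta=\sqrt{y^\nu Q}$ is analytic and non-zero. Put $y=s^2$ and $R=s^{-\nu}\vartheta$. Then $\ps=s\,\ps_1$, where
\[
\ps_1=y^{(\nu-1)/2}\,(q\,d\n-\n\times d\rr)/\vartheta
\]
is analytic on $U$. In the variables $(x,s)$ the system \eqref{ls} has analytic coefficients and is compatible. It is invariant under $(s,\xi_0)\mapsto(-s,-\xi_0)$, and by uniqueness so is any solution with $\xi_0(P)=0$. Thus $\ta$ and $\eta=\xi_0/s$ are even in $s$, and they extend to analytic functions of $(x,y)$ near $\Gamma$. They satisfy
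\[
2y\,d\eta+\eta\,dy=2y\,\ta\cdot\ps_1,\qquad D\ta=-y\,\eta\,\ps_1 .
\]
These identities persist for $y<0$. There they say that $(s\eta,\ta)$, with $s=i|y|^{1/2}$, is the solution of \eqref{ls} with the same value at $P$. On both sides, therefore, $\zeta=y^{(\nu+1)/2}\eta/\vartheta$. So $\zeta$, $q\zeta$ and $\D|\zeta|^2$ are analytic, and so are $\rp$ and $\np$.

Suppose now that a pair $(\rp,\np)$ continues analytically through $P$ from one side. On that side $\xi_0$ does not vanish on any open set, for otherwise $\ta\cdot\ps=0$ there, and \eqref{cc} would give $\ta=0$. Hence $1-\n\cdot\np\not\equiv0$. Formulae \eqref{inv} then express $p$ as a quotient of functions analytic near $P$. By \eqref{p} the same holds for $\gamma\log|y|$, so $\gamma=0$.

\medskip\noindent\emph{Ad 5.}
We claim that $\e_x(P)=0$ and that $\e_y(P)$ depends on $\e(P)$ but not on $k$. For $2\ell<\nu$ this follows from $\e=\pm\n+O(y^2)$. For $2\ell>\nu$, equation \eqref{ls2} gives $d\xx=0$ at the points of $\Gamma$, so $\e$ is constant along $\Gamma$. Apart from $\xx$, the parameter enters $\z$ and $W$ only through $\D/q^2$ and $\D/|q|^2$, whose 1-jets on $\Gamma$ do not depend on $k$. This proves the claim.

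Thus $\n\cdot(\partial_x\rp\times\partial_y\rp)$ at $P$ is a polynomial in $\beta$ of degree at most one, with constant term $g(P)\ne0$. Apart from its possible root, $\rp$ is an immersion at $P$. A ${\mathcal C}^1$ immersion with a ${\mathcal C}^1$ normal parametrizes a graph with a ${\mathcal C}^1$ gradient, that is, a ${\mathcal C}^2$ surface. By Proposition \ref{front} it has the same $K$ and $p$ as the original surface off $\Gamma$, and $K'=K$ on $\Gamma$ by continuity. The last assertion now follows from point 4.
\end{proof}

By Proposition \ref{exist}, cases 1 and 2 both occur for every odd $\nu\ge3$, each with $\gamma=0$ and with $\gamma\ne0$. Parabolic points at which $K$ does not change sign are not covered by the theorem.

Two global remarks are in order. First, take a simply connected analytic Bianchi surface on which $K$ changes sign at each of its zeros and $Q\ne0$ elsewhere. If $2\ell>\nu$ on every parabolic line, local transforms continue uniquely along all paths, so there is a whole sphere of global transforms with parameter $k$. A single line with $2\ell<\nu$ leaves at most two.

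Second, parabolic points cannot be avoided on a complete Bianchi surface that has an elliptic point and is not a sphere. This is the content of our last statement.

\begin{prop}
A complete connected smooth Bianchi surface with $K>0$ everywhere is a round sphere.
\end{prop}

\begin{proof}
Orient the surface so that the second fundamental form is positive, and let ${\mathcal T}$ be the cofactor tensor of the shape operator. For the elliptic operator $\Box f=\operatorname{div}({\mathcal T}\nabla f)$ of Cheng and Yau \cite{CY} we have $\Box\rr=2K\n$, and \eqref{B} reads $\Box\D=0$. On a compact surface $\D$ is constant by the maximum principle.

By Stoker's theorem \cite{Sto}, a complete non-compact surface with $K>0$ bounds a convex body and has total curvature at most $2\pi$. The height $H\geq0$ over one of its tangent planes is then a proper function, and $|\Box H|\le2K$. For $\varphi=\max(1-H/L,0)$ we get
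\[
\int{\mathcal T}(\nabla\varphi,\nabla\varphi)=\frac1L\int\varphi\,\Box H\le\frac{4\pi}{L}.
\]
We multiply $\Box\D=0$ by $\varphi^2/\D$ and integrate by parts. The Cauchy--Schwarz inequality gives
\[
\int\varphi^2\,{\mathcal T}(\nabla\log\D,\nabla\log\D)\le4\int{\mathcal T}(\nabla\varphi,\nabla\varphi)\le\frac{16\pi}{L}.
\]
Letting $L\to\infty$ we find again that $\D$ is constant. By the theorems of Bonnet and Liebmann, a complete surface of constant positive curvature is a round sphere.
\end{proof}

\end{document}
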